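\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{obs}[theo]{Observation}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}

\begin{document}

\title{Special separations in 5-connected graphs: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proof of the Kelmans-Seymour conjecture by He, Wang and Yu begins with a theorem on 5-separations that have an apex side. We give a short proof of a slightly stronger theorem, using only Menger's theorem, Euler's formula and elementary facts about plane graphs. The main point is that the case which occupies most of the original argument can be settled by counting edges: it contains just one graph. We also give short proofs of the two companion theorems on 5-separations and 6-separations whose cut contains a triangle.
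\end{abstract}

\section{Introduction}

We write $TK_5$ for a subdivision of $K_5$; its five vertices of degree 4 are its {\it branch} vertices. The graph $K_4^-$ is $K_4$ with one edge removed. Kelmans and Seymour conjectured that a 5-connected graph without $TK_5$ is planar. Ma and Yu \cite{MY10,MY13} confirmed this for graphs containing $K_4^-$, and Kawarabayashi, Ma and Yu \cite{KMY15} for graphs containing $K_{2,3}$. He, Wang and Yu settled the conjecture in four papers, ending with \cite{HWY4}. They contract a connected subgraph to a single vertex, and must then handle the small cuts through that vertex. The first of their papers \cite{HWY1} provides three theorems for this purpose. Here we simplify the proofs of all three.

A {\it $k$-separation} in a graph $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs, neither contained in the other, with $G_1\cup G_2=G$ and $|V(G_1\cap G_2)|=k$. For $A\subseteq V(G)$, the pair $(G,A)$ is {\it planar} if $G$ can be drawn in the plane, without crossings, so that one face is incident with all of $A$. We put $[n]=\{1,\ldots,n\}$. Let $\Lambda$ be the union of the 8-cycle $r_1b_1r_2b_2r_3b_3r_4b_4r_1$ and the 4-cycle $b_1b_2b_3b_4b_1$.

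Our main result concerns separations with an apex side.

\begin{theo}\label{apex}
Let $(G_1,G_2)$ be a $5$-separation in a $5$-connected graph $G$, let $A=V(G_1\cap G_2)$, and let $a\in A$ and $y\in V(G_1)-A$. If $|V(G_2)|\ge 7$ and $(G_2-a,A-\{a\})$ is planar, then at least one of the following is true.
\begin{itemize}
\item[$(i)$] $G$ has a $TK_5$ whose branch vertices are $y$ and four vertices of $G_2-a$.
\item[$(ii)$] $G_2-a$ contains $K_4^-$.
\item[$(iii)$] $G$ has a $5$-separation $(G_1',G_2')$ with $V(G_1'\cap G_2')=\{a,r_1,r_2,r_3,r_4\}$, in which $G_2'$ is $\Lambda$ together with $a$ and the four edges $ab_i$.
\end{itemize}
\end{theo}

This contains Theorem 1.1 of \cite{HWY1}. There $G$ is also assumed to be nonplanar with $|V(G_1)|\ge 7$, conclusion $(i)$ says only that some $TK_5$ does not have $a$ as a branch vertex, and $(ii)$ says only that $G-a$ contains $K_4^-$.

The proof in \cite{HWY1} passes to a minimal apex side and asks whether $a$ has a neighbor off its outer cycle. If so, Corollary 2.11 of \cite{KMY15} supplies a wheel that extends to a $TK_5$. If not, it combines Corollary 2.12 of \cite{KMY15}, a discharging lemma and the two paths theorem with a long analysis of both sides of the separation. We keep the division into these two situations, but use none of those results. In the second situation, a count of edges shows that $(ii)$ or $(iii)$ always holds, so there is nothing left to analyze. In the first, we find the extension of the wheel by one application of Menger's theorem.

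The choice of a minimal side, and the construction of a $TK_5$ from a wheel, three paths and a fan, are not new. Both appear in the work of Aigner-Horev and Krakovski \cite{AK10} on apex graphs, and in \cite{KMY15}; wheels were used in a similar way in \cite{MY10}. Steps (3) and (4) in Section 3 are close to an argument in \cite{AK10}, and step (5) is a form of Corollary 2.11 of \cite{KMY15}, for which we give a direct proof.

The next result is Theorem 1.2 of \cite{HWY1}.

\begin{theo}\label{five}
Let $(G_1,G_2)$ be a $5$-separation in a $5$-connected graph $G$, with at least seven vertices on each side, and let $aa_1a_2a$ be a triangle of $G$ on vertices of $G_1\cap G_2$. Then at least one of the following is true.
\begin{itemize}
\item[$(i)$] $G$ has a $TK_5$ that does not have $a$ as a branch vertex.
\item[$(ii)$] $G-a$ contains $K_4^-$.
\item[$(iii)$] $G$ has a separation as in $(iii)$ of Theorem~\ref{apex}.
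\item[$(iv)$] Whenever $u_1,u_2,u_3\in N(a)-\{a_1,a_2\}$ are distinct, there is a $TK_5$ in $G-\{av:v\notin\{a_1,a_2,u_1,u_2,u_3\}\}$.
\end{itemize}
\end{theo}

The last result is Theorem 1.4 of \cite{HWY1}, without the hypothesis made there that $G_1$ be minimal.

\begin{theo}\label{six}
Let $(G_1,G_2)$ be a $6$-separation in a $5$-connected graph $G$, with at least seven vertices on each side. Let $V(G_1\cap G_2)=\{x,x_1,x_2,v_1,v_2,v_3\}$, where $xx_1x_2x$ is a triangle of $G$. If $x$ has no neighbor in $V(G_1)-V(G_2)$, then at least one of the following is true.
\begin{itemize}
\item[$(i)$] $G$ has a $TK_5$ that does not have $x$ as a branch vertex.
\item[$(ii)$] $G$ contains $K_4^-$.
\item[$(iii)$] For some $x_3\in N(x)$ and all distinct $y_1,y_2\in N(x)-\{x_1,x_2,x_3\}$, there is a $TK_5$ in $G-\{xv:v\notin\{x_1,x_2,x_3,y_1,y_2\}\}$.
\item[$(iv)$] There are $i\in[2]$ and $j\in[3]$ such that $N(x_i)\subseteq (V(G_1)-V(G_2))\cup\{x,x_{3-i}\}$ and the following holds. If three independent paths in $G_1-x$ end at $v_1,v_2,v_3$, two of them starting at $x_i$ and one at $x_{3-i}$, then the one from $x_{3-i}$ ends at $v_j$.
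\end{itemize}
\end{theo}

The original proofs of these two theorems rest on the characterization by Ma, Xie and Yu \cite{MXY16} of graphs with no rooted topological $\mathsf H$, and the second also uses a theorem of Watkins and Mesner \cite{WM67}. We follow \cite{HWY1} in building a $TK_5$ on the triangle and in the main case division, but we need neither of these results.

Section 2 contains the edge count, and Section 3 the proof of Theorem~\ref{apex}. These two sections are independent of the rest of the paper. Theorems~\ref{five} and \ref{six} are proved in Sections 4 and 5, respectively.

We close with some conventions. Graphs are finite and simple. For $X\subseteq V(G)$, $N_G(X)$ is the set of vertices outside $X$ that have a neighbor in $X$; without a subscript, the graph meant is $G$. Paths are {\it independent} if no internal vertex of one lies on another. A path runs {\it through $X$} if all its internal vertices (there may be none) lie in $X$. For $u\notin T$, a {\it $k$-fan} from $u$ to $T$ consists of $k$ paths from $u$ to $T$ that pairwise share only $u$ and meet $T$ only in their last vertices, the {\it ends} of the fan. If $k=|T|$, it is a fan {\it onto} $T$. The following consequence of Menger's theorem will be used without comment.

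\begin{obs}\label{menger}
Let $G$ be $5$-connected, and let $X$ be a nonempty set of vertices with $X\cup N(X)\ne V(G)$. Then $|N(X)|\ge5$. If $|N(X)|=5$, then each $u\notin N(X)$ has a fan onto $N(X)$. Its paths run through $X$ if $u\in X$, and avoid $X$ otherwise.
\end{obs}

We also use two standard facts about plane graphs. Each face of a 2-connected plane graph is bounded by a cycle. A cycle $C$ that bounds a face has no {\it cross}, that is, no two disjoint paths that meet $C$ exactly in their ends and whose ends alternate around $C$.

\section{Counting and $K_4^-$}

In a graph without $K_4^-$, no two triangles share an edge. We combine this with Euler's formula in the usual way, keeping track of the length of the outer cycle.

\begin{lem}\label{count}
Let $H$ be a $2$-connected plane graph with no $K_4^-$, let $D$ be its outer cycle, and let $R\subseteq V(D)$ be an independent set of four vertices. Suppose that the vertices of $D-R$ have degree at least $4$ in $H$, and that the vertices not on $D$ have degree at least $5$. Then $H$ is a copy of $\Lambda$ with $R=\{r_1,r_2,r_3,r_4\}$.
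\end{lem}

\pf Let $m=|E(H)|$, $n=|V(H)-R|$ and $k=|V(D)-R|$. As $R$ is independent, $n\ge k\ge4$. Summing degrees gives
\begin{equation}\label{deg}
2m\ge 5(n-k)+4k+2\cdot4=5n-k+8.
\end{equation}
By Euler's formula there are $m-n-3$ inner faces. At most $m/3$ of them are triangles, since these are edge-disjoint. Summing the lengths of all faces gives
$$2m\ge (k+4)+4(m-n-3)-m/3,$$
that is, $5m\le 12n-3k+24$. Hence
$$25n-5k+40\le 10m\le 24n-6k+48,$$
and so $n+k\le8$. Therefore $n=k=4$, and (\ref{deg}) is an equality.

We may now write $D=r_1b_1r_2b_2r_3b_3r_4b_4r_1$ with $R=\{r_1,r_2,r_3,r_4\}$. This cycle spans $H$, each $r_i$ has degree 2, and each $b_i$ has degree 4. So $H-R$ is a 4-cycle. It is $b_1b_2b_3b_4b_1$, because every other 4-cycle on these vertices uses both $b_1b_3$ and $b_2b_4$, which form a cross on $D$. \qed

\section{Apex sides}

{\sl Proof of Theorem~\ref{apex}}. Assume that $G_2-a$ has no $K_4^-$. Choose $X\subseteq V(G_2)-A$ minimal subject to
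$$|X|\ge2\quad\mbox{and}\quad |N(X)-\{a\}|\le4;$$
the set $V(G_2)-A$ itself satisfies these conditions. Since $y\notin X\cup N(X)$, we have $N(X)=R\cup\{a\}$ for a set $R$ of four vertices other than $a$. Let $H$ be the graph on $X\cup R$ formed by the edges of $G-a$ that have an end in $X$. Then $H\subseteq G_2-a$, and $R$ is independent in $H$. The 5-connectedness of $G$ and the minimality of $X$ give the following.
\begin{itemize}
\item[(1)] If $\emptyset\ne T\subseteq X$ then $|N_H(T)|\ge4$, and equality implies $|T|=1$ or $T=X$.
\end{itemize}

Fix a fan from $y$ onto $N(X)$, and let $Q_v$ be its path ending at $v$. These paths avoid $X$. Let $H^+$ be obtained from $H$ by adding a new vertex $y^*$ adjacent to the four vertices of $R$.
\begin{itemize}
\item[(2)] $H^+$ is planar.
\end{itemize}
Adding to $G_2-a$ a vertex adjacent to all of $A-\{a\}$ gives a planar graph. For each $r\in R$, the part of $Q_r$ from its last vertex in $A$ to $r$ lies in $G_2-a$ and meets $H$ only in $r$. Contracting these four disjoint paths gives a planar graph that contains $H^+$.

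\begin{itemize}
\item[(3)] Each vertex of $R$ has at least two neighbors in $X$.
\end{itemize}
Suppose that $x$ is the only neighbor of $r\in R$ in $X$. Then $N_H(X-\{x\})\subseteq (R-\{r\})\cup\{x\}$. By (1), $X=\{x,x'\}$, and $x'$ is adjacent to $x$ and to all of $R-\{r\}$. Since $x$ has degree at least 4 in $H$, it has two neighbors in $R-\{r\}$. These, with $x$ and $x'$, give a $K_4^-$ in $H$, a contradiction.

\begin{itemize}
\item[(4)] $H$ is 2-connected, and so is $H^+-w$ for every $w\in X$.
\end{itemize}
Let $u\in V(H)$. Each component of $H-u$ meets $X$ by (3), and hence contains at least three vertices of $R$, by (1) applied to its vertices in $X$. So there is only one component, and $H$ is 2-connected. In particular, $H^+-\{w,y^*\}$ is connected. Also, by (1), each component of $H-\{w,u\}$ meets $R$; so $H^+-\{w,u\}$ is connected. This proves (4).

\medskip

Draw $H^+$ in the plane with $y^*$ in the outer face of $H$, and let $D$ be the outer cycle of $H$. Then $R\subseteq V(D)$.

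\medskip

{\it Case} 1. All neighbors of $a$ in $X$ lie on $D$.

Since $G$ has minimum degree at least 5, Lemma~\ref{count} applies, and $H$ is a copy of $\Lambda$ with $X=\{b_1,b_2,b_3,b_4\}$. Each $b_i$ has degree 4 in $H$, and so is adjacent to $a$. Thus $(iii)$ holds with $G_1'=G-X$.

\medskip

{\it Case} 2. Some $w\in X-V(D)$ is adjacent to $a$.

By (4), the face of $H^+-w$ that contains $w$ is bounded by a cycle $C$. As $w$ lies inside $D$, we have $C\subseteq H$. Put $W=N_H(w)$ and $Z=V(C)-W$, so that $W\subseteq V(C)$ and $|W|\ge4$. We will show that
\begin{itemize}
\item[(5)] $H^+-(Z\cup\{w\})$ has a 3-fan from $y^*$ to $W$.
\end{itemize}
This suffices. Indeed, such a fan meets $C$ only in its ends $w_1,w_2,w_3$. Together with $C$, the edges $ww_1,ww_2,ww_3$ and a new edge $y^*w$, it forms a $TK_5$. Replace $y^*$ by $y$, each edge $y^*r$ of the fan by $Q_r$, and $y^*w$ by $Q_a\cup aw$. We get a $TK_5$ in $G$ with branch vertices $y,w,w_1,w_2,w_3$, and $(i)$ holds.

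Suppose that (5) is false. By Menger's theorem, there is a set $S\subseteq V(H)-(Z\cup\{w\})$ with $|S|\le2$ such that the component of $H^+-(S\cup Z\cup\{w\})$ containing $y^*$ misses $W$. Let $K$ be the vertex set of this component. Then $K$ is disjoint from $C$, and $N_{H^+}(K)\subseteq S\cup Z$. Let $U$ be the set of vertices of $H^+$ outside $K\cup N_{H^+}(K)$. We have $w\in U$, and $U\subseteq X$ because $y^*\in K$. Applying (1) to $U$ gives $|N_{H^+}(K)|\ge4$. So the set $Z'=Z\cap N_{H^+}(K)$ has at least two vertices.

The vertices of $Z'$ cut $C$ into paths. Call those that have an internal vertex {\it arcs}; each vertex of $W$ is internal to an arc. For an arc $L$, with ends $c$ and $c'$, let $T_L$ be the vertex set of the component of $H^+-(K\cup Z'\cup\{w\})$ that contains the interior of $L$.

No vertex of $C-V(L)$ lies in $T_L$ or has a neighbor in $T_L$. Otherwise there would be a path through $T_L-V(C)$ from the interior of $L$ to $C-V(L)$. With a path through $K$ from $c$ to $c'$, it would form a cross on $C$ in $H^+-w$. It follows that the sets $T_L$ are pairwise disjoint. Moreover, only vertices of $S\cup Z'$ have neighbors in $K$ among those outside $K$, so
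\begin{itemize}
\item[(6)] $T_L-S\subseteq X-\{w\}$ and $N_H(T_L-S)\subseteq (T_L\cap S)\cup\{w,c,c'\}$.
\end{itemize}
By (1) and (6), each $T_L$ meets $S$. Hence there are at most two arcs, and we can fix an arc $L$, with ends $c$ and $c'$, that contains at least two vertices of $W$.

First suppose that $T_L\cap S=\{s\}$. By (1) and (6), $T_L=\{s,t\}$ for a vertex $t$ adjacent to $s,w,c$ and $c'$. Then $s$ and $t$ are the only internal vertices of $L$. So both lie in $W$, and $s$ is adjacent to an end of $L$, say $c$. Now $\{s,t,w,c\}$ spans a $K_4^-$ in $H$, a contradiction.

Thus $T_L$ contains both vertices of $S$. Then $L$ is the only arc, and $W\subseteq T_L$. The set $(T_L-S)\cup\{w\}\subseteq X$ has at least three vertices, and by (6) its neighbors in $H$ lie in $S\cup\{c,c'\}$. By (1), this set is $X$, and $R=S\cup\{c,c'\}$. Hence $V(H)=T_L\cup\{w,c,c'\}$, which forces $V(C)=V(L)$. But then $cc'$ is an edge of $C$, although $R$ is independent in $H$. This proves (5), and with it the theorem. \qed

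\section{Two fans and 5-separations}

From now on we use two classical results. The first is due to Perfect \cite{Pe68}.

\begin{lem}\label{perfect}
Suppose that a graph has both a $k$-fan $F$ and an $n$-fan from $u$ to $T$, where $k\le n$. Then it has an $n$-fan from $u$ to $T$ whose ends include those of $F$.
\end{lem}

The second is a case of the two paths theorem of Seymour \cite{Se80} and Thomassen \cite{Th80}.

\begin{lem}\label{twopaths}
Let $s_1,s_2,t_1,t_2$ be distinct vertices of a graph $J$ such that $|N_J(T)|\ge4$ for every nonempty set $T$ of other vertices. If $J$ has no two disjoint paths joining $s_1$ to $t_1$ and $s_2$ to $t_2$, then $(J,\{s_1,s_2,t_1,t_2\})$ is planar.
\end{lem}

As in \cite{HWY1}, we apply it together with Theorem~\ref{apex}.

\begin{coro}\label{link}
Let $G$ be $5$-connected, and let $X\subseteq V(G)$ satisfy $|X|\ge2$, $|N(X)|=5$ and $N(X)=\{a,s_1,s_2,t_1,t_2\}$. Let $y\notin X\cup N(X)$. Suppose that no two disjoint paths through $X$ join $s_1$ to $t_1$ and $s_2$ to $t_2$. Then $G$ has a $TK_5$ with all branch vertices in $X\cup\{y,s_1,s_2,t_1,t_2\}$, or $G-a$ contains $K_4^-$, or $G$ has a separation as in $(iii)$ of Theorem~\ref{apex}.
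\end{coro}

\pf Let $G_2$ be the graph on $X\cup N(X)$ formed by the edges with an end in $X$. By Lemma~\ref{twopaths}, $(G_2-a,N(X)-\{a\})$ is planar. Apply Theorem~\ref{apex} to $(G-X,G_2)$. \qed

\medskip

A {\it topological $\mathsf H$} has two {\it centers} and four {\it leaves}, all distinct, and consists of five independent paths. One path joins the centers, and the others attach two leaves to each center. The next lemma takes the place of the structure theorem in \cite{MXY16}.

\begin{lem}\label{twofans}
Let $A$ be a set of four vertices in a graph $J$, and let $b\in A$. Suppose that two distinct vertices $u_1,u_2\notin A$ each have a fan onto $A$. Then $J$ contains
\begin{itemize}
\item[$(i)$] a fan from one of $u_1,u_2$ onto $A-\{b\}$ and, disjoint from it, a path from the other to $b$; or
\item[$(ii)$] a topological $\mathsf H$ with centers $u_1,u_2$ whose leaves are the vertices of $A$.
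\end{itemize}
\end{lem}

\pf Let $P_1,\ldots,P_4$ be a fan from $u_1$ onto $A$, with $P_i$ ending at $a_i$. Some path from $u_2$ to $A$ avoids $u_1$. Follow it until it first meets the fan, say on $P_4$, and continue along $P_4$. This gives a path from $u_2$ to $a_4$ that is disjoint from $F=P_1\cup P_2\cup P_3$. If $b=a_4$ we have $(i)$, so assume that $b=a_3$.

Since $T=V(F)\cup\{a_4\}$ contains $A$, there is a 4-fan from $u_2$ to $T$. By Lemma~\ref{perfect}, we can choose it with one end at $a_4$; the other three ends lie on $F$.

Suppose that two of these ends lie on the same $P_i$. Along $P_i$, extend the path whose end is nearer to $u_1$ as far as $u_1$, and the other as far as $a_i$. With the path to $a_4$ and the other two paths of $F$, this gives $(ii)$. Otherwise there is one end on each of $P_1-u_1$, $P_2-u_1$ and $P_3-u_1$. Extending along $P_1$ and $P_2$, we get a fan from $u_2$ onto $\{a_1,a_2,a_4\}$ that is disjoint from $P_3$. This gives $(i)$. \qed

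\medskip

The following setting occurs in both remaining proofs. Let $xx_1x_2x$ be a triangle in $G$, and let $X,Y,B$ be pairwise disjoint sets of vertices outside it. A {\it good fan} from $u\in Y$ is a fan in $G[Y\cup B\cup\{x_1,x_2\}]$ from $u$ onto $\{x_1,x_2,v,v'\}$, for some distinct $v,v'\in B$. It may pass through other vertices of $B$. Let $J$ be obtained from $G[Y\cup B\cup\{x_1,x_2\}]$ by adding two new vertices $p$ and $q$, each adjacent to all of $B$. Then $u$ has a good fan if and only if it has a fan in $J$ onto $\{x_1,x_2,p,q\}$.

\begin{lem}\label{triangle}
In this setting, assume that
\begin{itemize}
\item[$(a)$] some $z\in X$ has a fan through $X$ onto $B\cup\{x_1,x_2\}$, and
\item[$(b)$] for all distinct $v,v'\in B$, two disjoint paths through $X$ join $x_1$ to $v$ and $x_2$ to $v'$.
\end{itemize}
Let $u_1,u_2$ be distinct neighbors of $x$ such that $u_1\in Y$ has a good fan $F$. Suppose that either $u_2\in B$ is an end of $F$, or $u_2\in Y$ also has a good fan. Then $G$ has a $TK_5$ whose edges at $x$ are $xx_1,xx_2,xu_1,xu_2$.
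\end{lem}

\pf Suppose first that, for some $v,v'\in B$, the graph $G[Y\cup B\cup\{x_1,x_2\}]$ contains a fan from one of $u_1,u_2$, call it $u$, onto $\{x_1,x_2,v\}$, and a disjoint (possibly trivial) path from the other to $v'$. Add the triangle, the edges $xu_1,xu_2$, and the paths in $(a)$ from $z$ to $x_1,x_2,v,v'$. The result is a $TK_5$ with branch vertices $x,x_1,x_2,u,z$, in which $z$ reaches $u$ by way of $v$, and $x$ by way of $v'$.

This covers the case $u_2\in B$. If $u_2\in Y$, apply Lemma~\ref{twofans} to $J$ with $A=\{x_1,x_2,p,q\}$ and $b=q$, and then delete $p$ and $q$. Outcome $(i)$ gives the situation just treated. Outcome $(ii)$ gives a topological $\mathsf H$ with centers $u_1,u_2$ and leaves $x_1,x_2,v,v'$, where $v,v'\in B$. Name $v$ and $v'$ so that $x_1$ and $v$ are attached to different centers; then so are $x_2$ and $v'$. Adding the two paths in $(b)$, the triangle and the edges $xu_1,xu_2$, we get a $TK_5$ with branch vertices $x,x_1,x_2,u_1,u_2$. \qed

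\medskip

{\sl Proof of Theorem~\ref{five}}. Assume that $(i)$, $(ii)$ and $(iii)$ fail, and let $u_1,u_2,u_3$ be as in $(iv)$. Write $A=V(G_1\cap G_2)=\{a,a_1,a_2,a_3,a_4\}$, and put $X=V(G_1)-A$, $Y=V(G_2)-A$ and $B=\{a_3,a_4\}$. Some $u_i$ lies outside $A$, so by symmetry we may assume $u_1\in Y$.

If $u_2\in X$, take fans onto $\{a_1,a_2,a_3\}$ from $u_1$ through $Y$ and from $u_2$ through $X$. With the triangle and the edges $au_1,au_2$, they form the required $TK_5$.

Otherwise $u_2\in Y\cup B$, and we apply Lemma~\ref{triangle} to the triangle $aa_1a_2a$ with $x=a$. Observation~\ref{menger} gives $(a)$, and shows that each vertex of $Y$ has a good fan, with ends $a_1,a_2,a_3,a_4$. Corollary~\ref{link}, with $y\in Y$, gives $(b)$. So $(iv)$ holds. \qed

\section{$6$-Separations with a triangle}

{\sl Proof of Theorem~\ref{six}}. Put $X=V(G_1)-V(G_2)$, $Y=V(G_2)-V(G_1)$ and $B=\{v_1,v_2,v_3\}$. We assume that $(i)$, $(ii)$ and $(iii)$ fail, and deduce $(iv)$. Since $x$ has no neighbor in $X$, we have $N(X)=B\cup\{x_1,x_2\}$.
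\begin{itemize}
\item[(1)] Conditions $(a)$ and $(b)$ of Lemma~\ref{triangle} hold.
\end{itemize}
Observation~\ref{menger} gives $(a)$. Also $|X|\ge2$, for otherwise $X\cup\{x,x_1,x_2\}$ spans a $K_4^-$. If $(b)$ fails for $v,v'$, apply Corollary~\ref{link} with $y\in Y$ and with the third vertex of $B$ as $a$. Its first outcome gives $(i)$. The other two give $(ii)$, since $\{a,b_1,b_2,r_2\}$ spans a $K_4^-$ in the last one.

\begin{itemize}
\item[(2)] $x$ has a neighbor $x_3\in Y$.
\end{itemize}
Otherwise $N(x)=N(Y)=B\cup\{x_1,x_2\}$. Take fans onto this set from $z\in X$ and from $u\in Y$. Together with the triangle and the edges $xv_1,xv_2$, they contain a $TK_5$ with branch vertices $x,x_1,x_2,z,u$: join $z$ to $x$ by way of $v_1$, $u$ to $x$ by way of $v_2$, and $z$ to $u$ by way of $v_3$. As $x$ has degree 5, $(iii)$ holds with $x_3=v_1$, a contradiction.

\medskip

Since $(iii)$ fails, there are distinct $y_1,y_2\in N(x)-\{x_1,x_2,x_3\}$ for which
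$$G'=G-\{xv:v\notin\{x_1,x_2,x_3,y_1,y_2\}\}$$
has no $TK_5$. By symmetry, either $y_1\in Y$ or $\{y_1,y_2\}\subseteq B$.

\medskip

{\it Case} 1. Both $x_1$ and $x_2$ have a neighbor in $Y$.

We claim that every $u\in Y$ has a good fan. If not, then in the graph $J$ of Section 4 some set $S$ of at most three vertices, not containing $u$, meets all paths from $u$ to $\{x_1,x_2,p,q\}$. Let $K$ be the vertex set of the component of $J-S$ containing $u$. Then
$$N(K\cap Y)\subseteq\{x\}\cup(S-\{p,q\})\cup(K\cap B),$$
and the left side has at least five vertices. So $K$ meets $B$, which forces $p,q\in S$. The same inclusion now shows that $B\subseteq K$ and $S=\{p,q,s\}$ for some third vertex $s$.

The set $Y-(K\cup\{s\})$ has all its neighbors in $\{x,x_1,x_2,s\}$, and hence is empty. So if $x_i\ne s$, the only possible neighbor of $x_i$ in $Y$ is $s$. It follows that $s\in Y$ and that $s$ is adjacent to both $x_1$ and $x_2$. Then $\{x,x_1,x_2,s\}$ spans a $K_4^-$, a contradiction. This proves the claim.

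If $\{y_1,y_2\}\subseteq B$, then one of $y_1,y_2$, say $y_1$, is an end of a good fan from $x_3$, because $|B|=3$. So in either event Lemma~\ref{triangle} applies with $u_1=x_3$ and $u_2=y_1$. It gives a $TK_5$ in $G'$, a contradiction.

\medskip

{\it Case} 2. One of $x_1,x_2$, say $x_1$, has no neighbor in $Y$.

Now $N(Y)=N(X\cup\{x_1\})=B\cup\{x,x_2\}$. We first show that, after relabeling $B$,
\begin{itemize}
\item[(3)] some $z\in X$ has a fan through $X$ onto $\{x_1,x_2,v_1,v_2\}$, and some path through $X$ from $x_1$ to $v_3$ meets this fan only in $x_1$.
\end{itemize}
There is a fan $P_1,P_2,P_3$ through $X$ from $x_1$ onto $B$, with $P_i$ ending at $v_i$. If these paths are single edges, then (3) follows from $(a)$. So suppose that they meet $X$. Every component of $G[X]$ has five neighbors, and $x_2$ is one of them. Hence some path through $X$ joins $x_2$ to an internal vertex $z$ of one of the $P_i$, say $P_1$, and is otherwise disjoint from $P_1\cup P_2\cup P_3$.

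Let $T=\{x_2,v_1\}\cup V(P_2\cup P_3)$. In $G[X\cup N(X)]$, this path and $P_1$ form a 3-fan from $z$ to $T$ with ends $x_1,x_2,v_1$. There is also a 4-fan from $z$ to $T$, since $N(X)\subseteq T$. By Lemma~\ref{perfect}, we can choose the latter with ends $x_1,x_2,v_1$ and a fourth end on, say, $P_2-x_1$. Extending the fourth path along $P_2$ to $v_2$, and keeping $P_3$, we obtain (3).

\medskip

Let $J'=G[Y\cup B\cup\{x_2\}]$. Each vertex of $Y$ has a fan in $J'$ onto $B\cup\{x_2\}$.
\begin{itemize}
\item[(4)] $J'$ does not contain a fan from a vertex $u\in\{x_3,y_1\}\cap Y$ onto $\{x_2,v_2,v_3\}$ together with a disjoint (possibly trivial) path from one of $x_3,y_1,y_2$ to $v_1$.
\end{itemize}
Otherwise these paths and those in (3) extend to a $TK_5$ in $G'$ with branch vertices $x,x_1,x_2,z,u$: join $z$ to $x$ by way of $v_1$, $z$ to $u$ by way of $v_2$, and $x_1$ to $u$ by way of $v_3$.

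\medskip

Suppose that $\{y_1,y_2\}\subseteq B$. As (3) is symmetric in $v_1$ and $v_2$, we may assume that $v_1\in\{y_1,y_2\}$. Then the fan from $x_3$ and the trivial path $v_1$ contradict (4).

So $y_1\in Y$. By (4) and Lemma~\ref{twofans} with $b=v_1$, the graph $J'$ has a topological $\mathsf H$ with centers $x_3,y_1$ and leaves $x_2,v_1,v_2,v_3$. Let $v_j$ be the leaf attached to the same center as $x_2$.
\begin{itemize}
\item[(5)] There are no three independent paths through $X$ of which one joins $x_2$ to a vertex $v_k\ne v_j$, and two join $x_1$ to the other two vertices of $B$.
\end{itemize}
Such paths would connect each center to both $x_1$ and $x_2$. With the topological $\mathsf H$, the triangle and the edges $xx_3,xy_1$, they would form a $TK_5$ in $G'$.

\medskip

Finally, $x_1$ has no neighbor in $B$. For if $x_1v_l$ is an edge, choose $v_k\in B-\{v_j,v_l\}$. By $(b)$, two disjoint paths through $X$ join $x_2$ to $v_k$ and $x_1$ to the vertex of $B-\{v_k,v_l\}$. With the edge $x_1v_l$, they contradict (5). Thus $N(x_1)\subseteq X\cup\{x,x_2\}$. Any three paths as in $(iv)$ run through $X$, so (5) shows that $(iv)$ holds with $i=1$. \qed

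\end{document}
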